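\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,stmaryrd}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}

\title{On the measures of maximal entropy\\ of two-dimensional homshifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-dimensional homshift is the space of graph homomorphisms from the square grid to a finite graph $G$. We prove, for every $G$, that each ergodic measure of maximal entropy is invariant under all symmetries of the grid, and that it is either tail trivial or the average of two tail trivial measures exchanged by a unit translation. We also prove that the square group cocycle has zero drift under these measures, whatever the square group, and that a uniformly random homomorphism on a large box is macroscopically flat. Both results come from one correlation inequality, which we obtain by folding a measure repeatedly along random lines in two directions.
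\end{abstract}
\bigskip

\noindent\textbf{Mathematics Subject Classification}. \emph{Primary: 37B51; Secondary: 37A35, 37A20, 82B20.}

{\hypersetup{linkcolor=black}\tableofcontents}

\section{Introduction}

Measures of maximal entropy describe the typical configurations of a shift of finite type. In dimension one they have been understood since Parry \cite{Parry}: an irreducible shift has only one, and it is a mixing Markov chain up to a finite period. This picture breaks down in dimension two. There may be several such measures \cite{BS}, and they may carry aperiodic long-range order, as in Robinson's tilings \cite{Robinson}. Even when the rules have all the symmetries of the grid, typical configurations may single out a direction: Hadas and Peled \cite{HP} proved that dense random packings of $2\times2$ squares organize themselves in columns or in rows.

This article is about homshifts. For a finite connected undirected graph $G$, the homshift $X_G$ consists of the graph homomorphisms from the grid $\Z^2$ to $G$. The measures of maximal entropy are well understood for particular graphs, for instance for the hard-core model \cite{GH} and for three-colourings \cite{RS}, and there are analogous results for colourings in high dimension \cite{PS}. These works rely on monotonicity or on a large parameter. For a general graph neither is available, and understanding these measures is named as a challenge in \cite{CGHOa}. Our first result says that the only symmetry of the grid that a phase of a homshift can break is the one between even and odd sites.

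\begin{theorem}\label{thm:structure}
Let $G$ be a finite connected graph and $\mu$ an ergodic measure of maximal entropy of $X_G$. Then
\[\mu=\tfrac12\left(\mu_0+\sigma^{e_1}\mu_0\right),\]
where $\mu_0$ is a tail trivial probability measure, possibly equal to $\mu$, which is invariant under every automorphism of the grid that preserves the set of even sites. In particular, every measure of maximal entropy of $X_G$ is invariant under all automorphisms of the grid.
\end{theorem}

Tail triviality implies the Kolmogorov property and mixing of all orders for the action of the even translations (see \cite{dHS}). Thus no homshift has a quasicrystalline phase, a columnar phase, or a period larger than two at maximal entropy. Uniqueness cannot be expected, as the iceberg model \cite{BS} shows.

Our second result concerns height functions. For domino tilings, Thurston's height function \cite{Thurston} is the object which has a limit shape \cite{CKP}. Its analogue for homshifts is the square group cocycle $c_G$ of Chandgotia, Gangloff, Hellouin de Menibus and Oprocha \cite{CGHOb}, which takes values in the square group of $G$. They point out that noncommutative ergodic theorems such as \cite{KM} apply when this group is hyperbolic, and propose this as a way to approach the large-scale behaviour of random homomorphisms. The first quantity provided by such theorems is the drift. We prove that it always vanishes. Below, $|\cdot|$ is a word length on the square group.

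\begin{theorem}\label{thm:flat}
Let $G$ be a finite connected graph.
\begin{enumerate}
\item For every measure of maximal entropy $\mu$ of $X_G$ and $\mu$-almost every $x$, we have $|c_G(v,x)|=o(|v|_1)$ as $v\to\infty$ in $\Z^2$.
\item For every $\epsilon>0$ there is $\alpha>0$ such that, for $n$ large enough, a uniformly random homomorphism $x:\llbracket0,n\rrbracket^2\to G$ satisfies
\[\P\Big(\max_{v\in\llbracket0,n\rrbracket^2}|c_G(v,x)|\ge\epsilon n\Big)\le e^{-\alpha n^2}.\]
\end{enumerate}
\end{theorem}

There is no hypothesis on the square group, which can be any finitely presented group \cite{CGHOa}. For integer-valued height functions with convex interactions, flatness follows from Sheffield's strict convexity of the surface tension \cite{Sheffield}, whose proof uses the order on $\Z$. For homomorphisms to regular trees, a variational principle was obtained by Menz and Tassy \cite{MT}. We are not aware of earlier versions of either theorem for arbitrary graphs.

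Both theorems follow from a \emph{mirror inequality} (Theorem~\ref{thm:mirror}), which is a strong form of reflection positivity. It is classical that limits of uniform measures on tori are reflection positive \cite{FILS}, and Biskup and Koteck\'y \cite{BK} transferred some consequences of this to all invariant Gibbs states. A given measure of maximal entropy need not be such a limit, however, and we argue differently.

Let us outline the proof. A measure of maximal entropy can be folded along random horizontal lines without losing entropy. If the mirror inequality fails, the creases can be detected by taking long horizontal averages. We then fold along very sparse diagonal lines. This breaks the horizontal creases into long segments at different heights, so that they remain visible at one scale and disappear at a larger one. New horizontal creases can now be added and told apart from the old ones. After $K$ rounds, a box of side $n$ contains at least of the order of $n\log K$ bits of information about the folds. On the other hand, an estimate of Friedland \cite{Friedland} shows that it can contain at most $Cn$ such bits, where $C$ depends only on $G$. This argument is specific to dimension two.

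Two further ingredients are borrowed. The observation that conditioning a Markov random field on its tail costs no entropy goes back at least to den Hollander and Steif \cite{dHS}. The use of distance functions to turn a drift into an additive cocycle follows Karlsson and Ledrappier \cite{KL}.

Section~\ref{sec:background} collects background material. Section~\ref{sec:systems} introduces random configurations with an environment and proves the upper bound on information. Folding is studied in Section~\ref{sec:folding}, and the mirror inequality is proved in Section~\ref{sec:mirror}. We deduce Theorem~\ref{thm:structure} in Section~\ref{sec:structure} and Theorem~\ref{thm:flat} in Section~\ref{sec:flat}. Section~\ref{sec:questions} contains open questions.

\section{Background}\label{sec:background}

We write $e_1,e_2$ for the standard basis of $\Z^2$, and call a site $v$ \textbf{even} when $v_1+v_2$ is even. A \textbf{box} of side $n\ge1$ is a translate $B$ of $B_n\coloneqq\llbracket0,n\rrbracket^2$, and $\partial B$ is the set of its $4n$ border sites. Shannon entropy and mutual information are denoted by $H$ and $I$.

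\medskip
\textit{Throughout, $G$ is a finite connected undirected graph with vertex set $V$ and at least one edge. Self-loops are allowed.}

\subsection{Homshifts and entropy}

The group $\Z^2$ acts on $X_G=\Hom(\Z^2,G)$ by $(\sigma^vx)_y=x_{v+y}$. Every homomorphism from a box to $G$ extends to $\Z^2$ by repeated reflection. Hence the topological entropy of $X_G$ is
\[h\coloneqq\lim_n n^{-2}\log|\Hom(B_n,G)|,\]
and $|\Hom(B_n,G)|\ge e^{hn^2}$ by subadditivity. The opposite bound is essentially due to Friedland \cite{Friedland}.

\begin{lemma}\label{lem:friedland}
For all $n\ge1$, we have $\log|\Hom(B_n,G)|\le hn^2+4n\log|V|$.
\end{lemma}

\begin{proof}
Some pattern on $\partial B_n$ has $N\ge|V|^{-4n}|\Hom(B_n,G)|$ extensions to $B_n$. Reflect this pattern repeatedly in the sides of $B_n$. Each cell of the resulting grid can be filled in $N$ ways, independently of the others. Thus $|\Hom(B_{kn},G)|\ge N^{k^2}$ for all $k$, and $\log N\le hn^2$.
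\end{proof}

A \textbf{measure of maximal entropy} is a shift-invariant probability measure on $X_G$ with entropy $h$. Almost all its ergodic components have entropy $h$ as well. We use two standard facts.
\begin{enumerate}
\item[(F1)] Under a measure of maximal entropy, the law of $x_B$ given all the coordinates outside $B\setminus\partial B$ is uniform on the extensions of $x_{\partial B}$, for every box $B$ \cite{BS}.
\item[(F2)] Let $E_n\subset X_G$ be finite sets whose elements have distinct restrictions to $B_n$, with $n^{-2}\log|E_n|\to h$ along a subsequence. Take $x\in E_n$ and $v\in B_n$ uniform and independent. Every weak limit of the laws of $\sigma^vx$ along this subsequence is a measure of maximal entropy \cite{Misiurewicz}.
\end{enumerate}
The \textbf{tail} $\sigma$-algebra $\cT$ consists of the events which, for each finite set, depend only on the coordinates outside this set. A measure is \textbf{tail trivial} when it gives probability $0$ or $1$ to all of them.

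\subsection{The square cover}

Fix a base vertex in $G$. The vertices of the \textbf{square cover} $\mathcal U$ are the walks starting from it, up to insertion and deletion of closed walks of length two or four. Two classes are adjacent when one is obtained from the other by adding a step. The classes of closed walks form the \textbf{square group} $\Gamma$.

We need the following properties, for which we refer to \cite{CGHOa}. The endpoint map $\mathcal U\to G$ is bijective on neighbourhoods. The group $\Gamma$ acts on $\mathcal U$ by automorphisms, freely and transitively on each fibre. Every $x\in X_G$ lifts to a homomorphism $\tilde x:\Z^2\to\mathcal U$, which is unique once $\tilde x_0$ is chosen.

\begin{notation}
For $x\in X_G$, we set $D_x(v,v')\coloneqq\operatorname{dist}_{\mathcal U}(\tilde x_v,\tilde x_{v'})$.
\end{notation}

This is a pseudometric on $\Z^2$ bounded by $|v-v'|_1$, and $D_x(v,v')$ is determined by $x$ on any walk from $v$ to $v'$. The \textbf{square group cocycle} $c_G(v,x)\in\Gamma$ of \cite{CGHOb} is obtained by reading $x$ along a walk from $0$ to $v$, closing the result in a fixed spanning tree of $G$, and taking the inverse of its class. Each edge of $G$ contributes a fixed element of $\Gamma$, so there is a constant $C$ such that
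\begin{equation}\label{eq:word}
|c_G(v,x)|\le C\,D_x(0,v).
\end{equation}

\subsection{Mirrors}

A \textbf{direction} is one of the eight linear forms $\pm v_1$, $\pm v_2$, $\pm v_1\pm v_2$ on $\Z^2$. The \textbf{rows} of a direction $u$ are the sets $\{u=j\}$, $j\in\Z$. Adjacent sites always lie in the same row or in consecutive rows.

\begin{notation}\label{not:mirror}
Given a direction $u$, let $t$ be a generator of $\ker u$ and $e\in\{\pm e_1,\pm e_2\}$ a vector with $u(e)=1$. Let $\theta$ be the orthogonal reflection which fixes $t$, and $b\coloneqq e-\theta e$. Then $\theta v=v-u(v)b$, $u(b)=2$ and $\theta b=-b$. The \textbf{past} is the set
\[\Pi\coloneqq\{u<0\}\cup\{-it:i\ge1\}.\]
\end{notation}

A function of a configuration is \textbf{local} when it is real-valued, bounded, measurable and depends only on a finite set of coordinates, its support. We write $f^\theta(x)\coloneqq f(x\circ\theta)$.

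\section{Systems with an environment}\label{sec:systems}

For Theorem~\ref{thm:flat} we will need targets slightly more general than $G$.

\begin{definition}
An \textbf{extension} of $G$ is an undirected graph $\hat G$ together with a continuous homomorphism $\pi:\hat G\to G$ which is injective on the neighbourhood of each vertex. The vertex set of $\hat G$ is required to be compact, metrizable and totally disconnected, and its edge set to be closed.
\end{definition}

Until the end of Section~\ref{sec:mirror} we fix an extension and set $\hat X\coloneqq\Hom(\Z^2,\hat G)$. Theorem~\ref{thm:structure} only uses $\hat G=G$. For $z\in\hat X$ we always write $x\coloneqq\pi\circ z$. On a connected set of sites, $z$ is determined by $x$ and by its value at one site.

\begin{definition}
A \textbf{system} is a pair $\cS=(\omega,z)$ of random variables, where $z\in\hat X$ and the \textbf{environment} $\omega$ lies in a standard Borel space with a $\Z^2$-action $\tau$, such that $(\tau^v\omega,\sigma^vz)$ has the same law as $(\omega,z)$ for all $v$. We denote by $\nu_\omega$ the conditional law of $z$ given $\omega$. The \textbf{entropy} of the system is
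\[h(\cS)\coloneqq H(x_0\mid z_\Pi,\omega),\]
and $\cS$ is \textbf{maximal} when $h(\cS)=h$.
\end{definition}

Note that $\nu_{\tau^v\omega}=\sigma^v\nu_\omega$ almost surely.

\begin{lemma}\label{lem:entropy}
We have $h(\cS)=\lim_n n^{-2}H(x_{B_n}\mid z_0,\omega)$. In particular $h(\cS)$ does not depend on the choice of $u$ and $t$, and $h(\cS)\le h$. Moreover, for each box $B$ of side $n$ containing $0$,
\[H(x_B\mid z_0,\omega)\ge h(\cS)n^2-(2n+1)\log|V|.\]
\end{lemma}

\begin{proof}
Order $B$ by declaring $v'<v$ when $v'-v\in\Pi$, and let $v_*$ be its first site. The initial segments of $B$ are connected, so the chain rule gives
\[H(x_B\mid z_{v_*},\omega)=\sum_{v\in B\setminus\{v_*\}}H(x_v\mid z_{B\cap(v+\Pi)},\omega).\]
Each term lies between $h(\cS)$ and $\log|V|$. By stationarity and martingale convergence, it tends to $h(\cS)$ as the distance from $v$ to $\partial B$ grows.

Let $P\subset B$ be a path from $v_*$ to $0$ with at most $2n+1$ sites. Both $H(x_B\mid z_{v_*},\omega)$ and $H(x_B\mid z_0,\omega)$ lie between $H(x_B\mid z_P,\omega)$ and this quantity plus $|P|\log|V|$. All the claims follow.
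\end{proof}

Together with Lemma~\ref{lem:friedland}, this limits what a configuration can reveal about its environment.

\begin{corollary}\label{cor:information}
In a maximal system, every box $B$ of side $n$ containing $0$ satisfies
\[I(\omega;x_B\mid z_0)\le7n\log|V|.\]
\end{corollary}

\section{Folding}\label{sec:folding}

In this section we define an operation which turns a maximal system into another one (Section~\ref{sec:folddef}), and we study its effect on averages along rows (Section~\ref{sec:averages}).

\subsection{Definition}\label{sec:folddef}

Fix a direction $u$, an integer $w\ge1$ and $p\in(0,1)$. Let $\xi=(\xi_j)_{j\in\Z}$ be independent Bernoulli variables of parameter $p$. We call $j$ a \textbf{mark} when $\xi_j=1$. Set $\varepsilon_j\coloneqq-1$ if there is a mark in $\llbracket j-w+1,j\rrbracket$, and $\varepsilon_j\coloneqq1$ otherwise. Define $s:\Z\to\Z$ by $s(0)=0$ and $s(j+1)=s(j)+\varepsilon_j$, and let
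\[\varphi_\xi(v)\coloneqq v-\frac{u(v)-s(u(v))}{2}\,b.\]
This is a graph homomorphism from $\Z^2$ to itself, which fixes $0$ and sends row $j$ to row $s(j)$. If $S$ denotes the shift on sequences, then
\begin{equation}\label{eq:cocycle}
\varphi_\xi(v+v')=\varphi_\xi(v)+\varphi_{S^{u(v)}\xi}(v').
\end{equation}

A \textbf{band} is a set $\{j\le u\le j'\}$ such that $\llbracket j,j'-1\rrbracket$ is a maximal interval on which $\varepsilon$ is constant. Its width $j'-j$ is almost surely finite. The map $\varphi_\xi$ is a translation on the bands where $\varepsilon=1$, and a reflection on the others. Two consecutive bands share one row, called a \textbf{crease}.

Let $\nu$ be the law of a random $z\in\hat X$. We denote by $\nu^\xi$ the law of a configuration $z'$ with the following two properties:
\begin{itemize}
\item on each band, $z'$ has the law of the restriction of $z\circ\varphi_\xi$;
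\item given $z'$ on a crease, the two sides of this crease are independent.
\end{itemize}
Consecutive bands prescribe the same law on their common crease. Hence $\nu^\xi$ exists and is unique: it is the law of a Markov chain indexed by the bands. Every edge of the grid lies in a band, so $\nu^\xi$ is carried by $\hat X$.

\begin{definition}
The \textbf{$(u,w,p)$-fold} of a system $(\omega,z)$ has environment $(\omega,\xi)$, where $\xi$ is independent of $\omega$, and a configuration $z'$ with conditional law $(\nu_\omega)^\xi$. A vector $v$ acts on the environment by
\[(\omega,\xi)\mapsto\big(\tau^{\varphi_\xi(v)}\omega,\,S^{u(v)}\xi\big).\]
\end{definition}

\begin{lemma}\label{lem:maximal}
A fold of a maximal system is a maximal system.
\end{lemma}

\begin{proof}
By \eqref{eq:cocycle}, the formula above defines an action, and we have $\sigma^v(\nu^\xi)=(\sigma^{\varphi_\xi(v)}\nu)^{S^{u(v)}\xi}$. Conditioning on $\xi$ shows that the action preserves the law of $(\omega,\xi)$. So the fold is a system.

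We compute its entropy in the direction $u$. Fix $\xi$, and let $\{j\le u\le j'\}$ be the band which contains rows $-1$ and $0$. By conditional independence across row $j$,
\[H(x'_0\mid z'_\Pi,\omega)=H(x'_0\mid z'_{\Pi\cap\{u\ge j\}},\omega).\]
On this band $\varphi_\xi$ is the identity or $\theta$. The right-hand side is therefore equal to $H(x_0\mid z_A,\omega)$ for a subset $A$ of $\Pi$ or of $\theta\Pi$. As $\theta\Pi$ is the past associated with $-u$ and $t$, this is at least $h$ by Lemma~\ref{lem:entropy}. It remains to integrate over $\xi$.
\end{proof}

Let $W$ be a set of sites on which $u$ is bounded. We say that the fold is \textbf{straight} on $W$ when $\varepsilon_j=1$ for $\min_Wu\le j<\max_Wu$. This event depends only on $\xi$, and
\begin{equation}\label{eq:straight}
\P(\text{the fold is not straight on }W)\le\Big(\max_Wu-\min_Wu+w\Big)p.
\end{equation}
The next lemma is immediate from the definition of $\nu^\xi$.

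\begin{lemma}\label{lem:straight}
Fix $\xi$ such that the fold is straight on $W$. Then $\varphi_\xi$ is a translation on $W$, which is the identity if $0\in W$, and $(\omega,z'_W)$ has the same law as $(\omega,(z\circ\varphi_\xi)_W)$.
\end{lemma}

At a crease, on the contrary, folding creates correlations.

\begin{lemma}\label{lem:crease}
Let $f$ be a local function with support in $\{0\le u\le w\}$. Fix $\xi$, and let $v$ be a site on a crease whose two bands have width at least $w$. Then
\[\E\big[(ff^\theta)(\sigma^vz')\mid\xi\big]\ge
\begin{cases}
\E[\nu_\omega(f)^2]&\text{if }\varepsilon_{u(v)}=1,\\
\E[\nu_\omega(f^\theta)^2]&\text{if }\varepsilon_{u(v)}=-1.
\end{cases}\]
\end{lemma}

\begin{proof}
For $0\le u(y)\le w$ we have $\varphi_\xi(v+y)=\varphi_\xi(v+\theta y)$. This site is $\varphi_\xi(v)+y$ in the first case and $\varphi_\xi(v)+\theta y$ in the second. Thus, given $\omega$ and the values of $z'$ on the crease, $f(\sigma^vz')$ and $f^\theta(\sigma^vz')$ are independent and have the same law.

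By Jensen's inequality, the mean of their product given $\omega$ is at least the square of their common mean given $\omega$. This common mean is $\nu_\omega(f\circ\sigma^{\varphi_\xi(v)})$ in the first case and $\nu_\omega(f^\theta\circ\sigma^{\varphi_\xi(v)})$ in the second. We conclude by integrating over $\omega$ and using stationarity.
\end{proof}

\subsection{Averages along rows}\label{sec:averages}

Let $u'$ be a direction such that $u'(t)=1$, and whose rows make an angle of $\pi/4$ with those of $u$. Let $t'$ be the image of $t$ under the reflection associated with $u'$. Up to symmetry there are two cases:
\[\begin{array}{llll}
u=v_2,&t=(1,0),&u'=v_1+v_2,&t'=(0,-1);\\
u=v_1+v_2,&t=(1,-1),&u'=v_1,&t'=(-1,-1).
\end{array}\]
In both cases $u(t')\ne0$. The lattice $\Lambda\coloneqq\Z t+\Z t'$ is $\Z^2$ in the first case, and the lattice of even sites in the second.

\begin{notation}\label{not:averages}
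Fix a local function $F$ with $|F|\le1$ and support in $\{-w\le u\le2w\}$. We set
\[A_L\coloneqq\frac1L\sum_{i=0}^{L-1}F\circ\sigma^{it},\qquad
m\coloneqq\lim_LA_L,\qquad
\overline m\coloneqq\lim_L\frac1L\sum_{i=0}^{L-1}m\circ\sigma^{it'}.\]
We write $\E_\cS$ and $\P_\cS$ when these functions are evaluated on the configuration of a system $\cS$.
\end{notation}

By the ergodic theorem, the limits exist almost surely in every system, and $\overline m$ is the conditional expectation of $F$ given the $\Lambda$-invariant subsets of $\hat X$. We first check that a sparse fold in the direction $u$ cannot increase $\overline m$ by much. We write $r_+\coloneqq\max(r,0)$.

\begin{lemma}\label{lem:parallel}
Let $\cS$ be the $(u,w,p)$-fold of a system $\cR$. For all $r\ge-1$,
\[\E_\cS(\overline m-r-8wp)_+\le\E_\cR(m-r)_+.\]
\end{lemma}

\begin{proof}
Let $N$ be the event that the fold is not straight on $\{-w\le u\le2w\}$. By \eqref{eq:straight}, its probability is at most $4wp$. In $\cS$ we have
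\[m\le r+2\cdot\mathbf 1_N+Y,\qquad\text{where }Y\coloneqq\mathbf 1_{N^c}\,(m-r)_+,\]
and $\E_\cS Y\le\E_\cR(m-r)_+$ by Lemma~\ref{lem:straight}. Take ergodic averages along $t'$. Since $t'$ shifts the marks by $u(t')\neq0$, the average of $\mathbf 1_N$ is the constant $\P(N)$. Hence $\overline m-r-8wp$ is at most the ergodic average of $Y$, which is nonnegative and has mean $\E_\cS Y$.
\end{proof}

The rows of a system may have very different averages. A sparse fold in the oblique direction $u'$ removes these differences, because each new row passes through many old ones. To make this precise, we first record the row averages in the environment.

\begin{definition}
The \textbf{refinement} of a system $(\omega,z)$ has the same configuration $z$, and the environment $\big(\omega,(m(\sigma^vz))_{v\in\Z^2}\big)$, with the shift acting on the second component.
\end{definition}

The refinement of a maximal system is maximal. Indeed, each $m(\sigma^vz)$ is almost surely also the limit of the averages along $-t$, so it is determined by $z$ on $\{u'<0\}$. The entropy computed in the direction $u'$ is thus unchanged.

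\begin{lemma}\label{lem:oblique}
Let $\cS$ be a system and $\eta>0$. For all $q>0$ small enough, the $(u',1,q)$-fold $\cR$ of the refinement of $\cS$ satisfies, for all real $r$,
\[\E_\cR(m-r)_+\le\E_\cS(\overline m-r)_++\eta.\]
\end{lemma}

\begin{proof}
Write $(\omega,z)$ for the refinement. There are functions $M$ and $\overline M$ such that $m(z)=M(\omega)$ and $\overline m(z)=\overline M(\omega)$. The function $M$ is invariant under $\tau^t$, and $\overline M$ is its ergodic average under $\tau^{t'}$.

Choose $L$ such that $\E|A_L(z)-M(\omega)|\le\eta/2$. For $q$ small enough, with probability at least $1-\eta/4$ the fold is straight on the union of $\{0\}$ and the support of $A_L$. By Lemma~\ref{lem:straight}, the configuration $z'$ of $\cR$ then satisfies $\E|A_L(z')-M(\omega)|\le\eta$. By stationarity of $\cR$, for all $n$,
\begin{equation}\label{eq:averaged}
\E\left|\frac1n\sum_{i=0}^{n-1}A_L(\sigma^{it}z')-\frac1n\sum_{i=0}^{n-1}M\big(\tau^{\varphi_\xi(it)}\omega\big)\right|\le\eta.
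\end{equation}

The first average tends to $m(z')$. As $u'(t)=1$, the sequence $(\varphi_\xi(it))_{i\ge0}$ is a random walk whose steps are $t$ with probability $1-q$ and $t'$ with probability $q$. The terms of the second average are therefore the bounded numbers $M(\tau^{jt'}\omega)$, $j\ge0$, each repeated a geometric number of times. These repetition numbers are independent, identically distributed and independent of $\omega$. By the strong law of large numbers for independent variables of bounded variance, the second average tends to $\overline M(\omega)$.

So \eqref{eq:averaged} gives $\E|m(z')-\overline M(\omega)|\le\eta$, which implies the statement.
\end{proof}

\section{The mirror inequality}\label{sec:mirror}

\begin{theorem}\label{thm:mirror}
Let $(\omega,z)$ be a maximal system such that the law $\mu$ of $z$ is ergodic. For every direction $u$ and every local function $f$ with support in $\{u\ge0\}$,
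\[\mu(ff^\theta)\ge\frac12\,\E\left[\nu_\omega(f)^2+\nu_\omega(f^\theta)^2\right].\]
\end{theorem}

\begin{proof}
We may assume that $|f|\le1$. For any system $\cS$, denote by $\gamma(\cS)\in[0,1]$ the right-hand side of the inequality. Let $\cS_0$ be the given system and $\gamma\coloneqq\gamma(\cS_0)$. Suppose for a contradiction that
\[\mu(ff^\theta)=\gamma-6\kappa\quad\text{with }\kappa>0.\]
Note that $\gamma-6\kappa\ge-1$ and $\kappa\le1/3$.

\paragraph*{(i) Choice of the parameters.}
Take an odd integer $w$ such that $f$ has support in $\{0\le u\le w\}$. We use Notation~\ref{not:averages} with
\[F\coloneqq\tfrac12\left(ff^\theta+(ff^\theta)\circ\sigma^{we}\right).\]
The lattice $\Lambda$ contains the even sites, and $we$ is odd. So $\overline m$ is invariant under all translations, and by ergodicity $\overline m=\gamma-6\kappa$ almost surely in $\cS_0$.

Set $\delta\coloneqq\kappa/(16w)$, and choose an integer $K$ so large that
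\begin{equation}\label{eq:K}
J\coloneqq\frac\kappa2\log\frac{K}{5w\delta}-\log2\quad\text{satisfies}\quad\frac{\delta J}{2}>14\log|V|.
\end{equation}
Finally, let $p\coloneqq\delta/K$ and $\eta\coloneqq\kappa p/(2K)$. Observe that $4wp=\kappa/(4K)$.

\paragraph*{(ii) The successive folds.}
Let $W_0$ be the union of $\{0\}$ and the supports of $f$ and $f^\theta$. For $k=1,\dots,K$, we construct maximal systems $\cR_k$ and $\cS_k$, an integer $L_k$ and a finite set $W_k\subset\{-w\le u\le2w\}$.

The system $\cR_k$ is the $(u',1,q_k)$-fold of the refinement of $\cS_{k-1}$. We take $q_k$ small enough for two conditions to hold. First, Lemma~\ref{lem:oblique} applies with our $\eta$. Second, on any given translate of one of $W_0,\dots,W_{k-1}$, this fold fails to be straight with probability at most $\kappa/(4K)$. The system $\cS_k$ is the $(u,w,p)$-fold of $\cR_k$. By \eqref{eq:straight}, this fold satisfies the second condition as well.

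Set $r_k\coloneqq\gamma-6\kappa+8wp(k-1)$, so that $-1\le r_k\le\gamma-5\kappa$. We have $\E_{\cS_0}(\overline m-r_1)_+=0$. Applying Lemmas~\ref{lem:oblique} and~\ref{lem:parallel} alternately gives $\E_{\cR_k}(m-r_k)_+\le k\eta$. By Markov's inequality, $\P_{\cR_k}(m\ge\gamma-4\kappa)\le p/2$. We can thus choose $L_k$ such that the event
\begin{equation}\label{eq:rare}
Q_k\coloneqq\{A_{L_k}>\gamma-3\kappa\}\quad\text{satisfies}\quad\P_{\cR_k}(Q_k)\le p.
\end{equation}
We let $W_k$ be the union of $\{0,e\}$ and the support of $A_{L_k}$.

Refining a system does not decrease $\gamma(\cdot)$, by Jensen's inequality. When a fold is straight on $W_0$, it leaves the conditional means of $f$ and $f^\theta$ unchanged. So each of our $2K$ folds decreases $\gamma(\cdot)$ by at most $\kappa/(4K)$, and
\begin{equation}\label{eq:gamma}
\gamma(\cR_k)\ge\gamma-\kappa\quad\text{for all }k.
\end{equation}

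\paragraph*{(iii) The marks of $\cS_k$ are visible in $\cS_k$.}
Let $\xi$ be the marks of the fold which produces $\cS_k$ from $\cR_k$. We claim that, in the system $\cS_k$,
\begin{equation}\label{eq:visible}
I(\xi_0;z_{W_k})\ge pJ.
\end{equation}
By \eqref{eq:straight}, \eqref{eq:rare} and Lemma~\ref{lem:straight}, the probability $\beta\coloneqq\P_{\cS_k}(Q_k)$ is at most $p+4wp\le5wp$.

Now condition on $\xi_0=1$. With probability at least $1-4wp$ there is no other mark $j$ with $|j|<2w$. In this case rows $0$ and $w$ are creases, $\varepsilon_0=-1$, $\varepsilon_w=1$, and the three bands which meet these rows have width at least $w$. Half of the terms of $A_{L_k}$ are translates of $ff^\theta$ to row $0$, and the other half are translates to row $w$. By Lemma~\ref{lem:crease}, the conditional mean of $A_{L_k}$ is then at least $\gamma(\cR_k)$. With \eqref{eq:gamma}, we obtain
\[\E_{\cS_k}[A_{L_k}\mid\xi_0=1]\ge\gamma-\kappa-8wp\ge\gamma-2\kappa.\]
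Since $A_{L_k}\le\gamma-3\kappa+2\cdot\mathbf 1_{Q_k}$, it follows that $\beta'\coloneqq\P_{\cS_k}(Q_k\mid\xi_0=1)\ge\kappa/2$.

The mutual information of $\xi_0$ and $\mathbf 1_{Q_k}$ is the mean relative entropy of the conditional law of $\mathbf 1_{Q_k}$ with respect to its unconditional law. Keeping only the term $\xi_0=1$ gives
\[I(\xi_0;\mathbf 1_{Q_k})\ge p\left(\beta'\log\frac{\beta'}\beta+(1-\beta')\log\frac{1-\beta'}{1-\beta}\right)\ge p\left(\beta'\log\frac1\beta-\log2\right).\]
This is at least $pJ$, and $Q_k$ depends only on $z_{W_k}$. This proves \eqref{eq:visible}.

\paragraph*{(iv) They are still visible in $\cS_K$.}
Let $\lambda_1,\dots,\lambda_{2K}$ be the sequences of marks of the $2K$ folds, in the order in which the folds were performed. They are independent, and they are part of the environment of $\cS_K$. Let $z^*$ be the configuration of $\cS_K$. For $n$ large enough, there is a box $B$ of side $2n$ which contains $ie+W_k$ for all $0\le i<n$ and all $k$.

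Fix $k$. Write $\xi\coloneqq\lambda_{2k}$, and let $\lambda^+\coloneqq(\lambda_{2k+1},\dots,\lambda_{2K})$ be the later marks. We claim that
\begin{equation}\label{eq:round}
I(\xi;z^*_B\mid\lambda^+)\ge npJ/2.
\end{equation}
Let $\Phi\coloneqq\varphi_{\lambda_{2k+1}}\circ\dots\circ\varphi_{\lambda_{2K}}$, where each map is taken with the direction and width of its own fold. For $k=K$ this is the identity.

Call $i\in\llbracket0,n-1\rrbracket$ \emph{good} when the last fold is straight on $ie+W_k$, the previous one is straight on the image of this set under $\varphi_{\lambda_{2K}}$, and so on down to the fold with marks $\lambda_{2k+1}$. Reveal the marks in this order. As long as no failure has occurred, the next set to be tested is a translate of $W_k$ whose position is independent of the next marks. Hence $i$ fails to be good with probability at most $2K\cdot\kappa/(4K)\le1/6$.

Fix $\lambda^+$, and set $j_i\coloneqq u(\Phi(ie))$ for $0\le i\le n$. Suppose that $i$ is good. Apply Lemma~\ref{lem:straight} to each of the later folds, recalling that a refinement does not change the joint law of the configuration and the previous environment. We find that $(\xi,z^*_{ie+W_k})$ has the law of $(\xi,z_{\Phi(ie)+W_k})$ in $\cS_k$. By \eqref{eq:visible} and stationarity of $\cS_k$, the information $I(\xi_{j_i};z^*_B)$, computed with $\lambda^+$ fixed, is at least $pJ$. The variables $\xi_j$ are independent, so $I(\xi;z^*_B)\ge\sum_jI(\xi_j;z^*_B)$. Integrating over $\lambda^+$,
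\begin{equation}\label{eq:count}
I(\xi;z^*_B\mid\lambda^+)\ge pJ\cdot\E\,\big|\{j_i:i\text{ is good}\}\big|.
\end{equation}

Let $N$ be the number of indices which are not good. We have $j_0=0$ and $|j_{i+1}-j_i|\le1$, because $\Phi$ is a graph homomorphism fixing $0$. When $i$ is good, $j_{i+1}=j_i+1$, because $W_k$ contains $0$ and $e$. Thus $j_n\ge n-2N$. Every integer of $\llbracket0,j_n-1\rrbracket$ is equal to $j_i$ for some $i<n$, and at most $N$ of them are attained only at indices which are not good. The set in \eqref{eq:count} has therefore at least $n-3N$ elements. As $\E N\le n/6$, this proves \eqref{eq:round}.

\paragraph*{(v) Conclusion.}
Let $\lambda\coloneqq(\lambda_1,\dots,\lambda_{2K})$. The chain rule and \eqref{eq:round} give
\[I(\lambda;z^*_B)\ge K\cdot npJ/2=n\delta J/2.\]
Every fold is straight on $\{0\}$, so $z^*_0$ is independent of $\lambda$ by Lemma~\ref{lem:straight}. Since $\cS_K$ is maximal and $B$ has side $2n$, Corollary~\ref{cor:information} gives
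\[I(\lambda;z^*_B)=I(\lambda;x^*_B\mid z^*_0)\le14n\log|V|.\]
These two inequalities contradict \eqref{eq:K}.
\end{proof}

\section[Proof of Theorem 1.1]{Proof of Theorem \ref{thm:structure}}\label{sec:structure}

In this section $\hat G=G$, and $\mu$ is an ergodic measure of maximal entropy. We take $x$ with law $\mu$, and use as environment the conditional measure $\omega\coloneqq\mu(\,\cdot\mid\cT)(x)$, on which $\Z^2$ acts by translation. Then $\nu_\omega=\omega$, and $\omega$ generates $\cT$ up to null sets.

\begin{lemma}\label{lem:tail}
The system $(\omega,x)$ is maximal.
\end{lemma}

\begin{proof}
Both $x_0$ and $\omega$ are determined by the coordinates outside $B_n\setminus\partial B_n$. By (F1),
\[H(x_{B_n}\mid x_0,\omega)\ge H(x_{B_n}\mid x_{\partial B_n})\ge H(x_{B_n})-4n\log|V|.\]
We divide by $n^2$ and apply Lemma~\ref{lem:entropy}.
\end{proof}

\begin{proposition}\label{prop:reflection}
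For every direction $u$, the measure $\omega$ is almost surely invariant under the reflection $\theta$.
\end{proposition}

\begin{proof}
Let $f$ be any local function, and set $g_1\coloneqq\omega(f)$ and $g_2\coloneqq\omega(f^\theta)$, seen as elements of $L^2(\mu)$. For $k$ large enough, $f\circ\sigma^{kb}$ has support in $\{u\ge0\}$, and its mirror image is $f^\theta\circ\sigma^{-kb}$. By Lemma~\ref{lem:tail}, Theorem~\ref{thm:mirror} and stationarity,
\[\mu\big((f\circ\sigma^{2kb})\,f^\theta\big)\ge\tfrac12\left(\|g_1\|^2+\|g_2\|^2\right).\]
Let $P$ be the orthogonal projection on the functions invariant under $\sigma^{2b}$. Averaging over $k$, the left-hand side becomes $\langle Pf,Pf^\theta\rangle$. Invariant functions are limits of ergodic averages of local functions, so they are $\cT$-measurable up to null sets. Hence $Pf=Pg_1$ and $Pf^\theta=Pg_2$, and
\[\tfrac12\left(\|g_1\|^2+\|g_2\|^2\right)\le\langle Pg_1,Pg_2\rangle\le\tfrac12\left(\|Pg_1\|^2+\|Pg_2\|^2\right).\]
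This forces $g_1=Pg_1=Pg_2=g_2$. We conclude by letting $f$ run over the indicators of cylinders.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm:structure}]
By Proposition~\ref{prop:reflection} and stationarity, $\omega$ is almost surely invariant under the reflections in all horizontal, vertical and diagonal lines through sites. These reflections generate the symmetries of the grid which fix $0$, as well as the translations by $(1,1)$ and $(1,-1)$. They therefore generate the group of all automorphisms which preserve the even sites.

In particular, for even $v$ we have $\omega(\sigma^vx)=\sigma^v\omega(x)=\omega(x)$. So, up to null sets, $\cT$ is contained in the $\sigma$-algebra of events invariant under even translations. As $\mu$ is ergodic, the latter is either trivial or generated by two atoms of measure $1/2$ exchanged by $\sigma^{e_1}$. Let $\mu_0$ be $\mu$ conditioned on an atom of $\cT$. It is tail trivial, and $\mu=\frac12(\mu_0+\sigma^{e_1}\mu_0)$. It has the required invariance because it is the value of $\omega$ on this atom.

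Thus $\mu$ is invariant under the symmetries fixing $0$, and hence under all automorphisms of the grid. The same follows for non-ergodic measures of maximal entropy by ergodic decomposition.
\end{proof}

\section[Proof of Theorem 1.2]{Proof of Theorem \ref{thm:flat}}\label{sec:flat}

We first construct an extension of $G$ which carries an integer-valued height function, and show that its slope vanishes at maximal entropy (Section~\ref{sec:height}). We then deduce that the drift vanishes (Section~\ref{sec:drift}).

\subsection{An integer-valued height function}\label{sec:height}

Consider the pairs $(a,\psi)$ where $a$ is a vertex of $\mathcal U$ and $\psi:\mathcal U\to\Z$ is a $1$-Lipschitz function with $\psi(a)=0$. The vertices of $\hat G$ are the $\Gamma$-orbits $[a,\psi]$ of such pairs. The neighbours of $[a,\psi]$ are the vertices $[a',\psi-\psi(a')]$, where $a'$ is a neighbour of $a$. The map $\pi$ sends $[a,\psi]$ to the image of $a$ in $G$.

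Since $\Gamma$ acts freely and transitively on the fibres of $\mathcal U\to G$, each fibre of $\pi$ is identified with the set of functions $\psi$ which vanish at a fixed vertex. With the topology of pointwise convergence, this makes $\hat G$ an extension of $G$.

Let $z\in\hat X$ with $z_0=[a,\psi]$, and let $\tilde x$ be the lift of $x$ with $\tilde x_0=a$. Then $z_v=[\tilde x_v,\psi-\psi(\tilde x_v)]$ for all $v$. The functions $\chi_v(z)\coloneqq\psi(\tilde x_v)$ are local and continuous, and they satisfy
\[\chi_{v+v'}=\chi_v+\chi_{v'}\circ\sigma^v,\qquad|\chi_v|\le|v|_1,\qquad(\chi_v)^\theta=\chi_{\theta v}.\]

\begin{lemma}\label{lem:slope}
Let $\hat\mu$ be an invariant probability measure on $\hat X$ such that $H(x_0\mid z_\Pi)=h$. Then $\hat\mu(\chi_{e_1})=0$.
\end{lemma}

\begin{proof}
Invariant events are determined by $z_\Pi$ up to null sets. So $H(x_0\mid z_\Pi)$ is the average of the same quantity over the ergodic components of $\hat\mu$. It is at most $h$ for each of them by Lemma~\ref{lem:entropy}, hence equal to $h$ for almost all of them. We may therefore assume that $\hat\mu$ is ergodic.

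With a constant environment, $\hat\mu$ defines a maximal system. Theorem~\ref{thm:mirror} for $u=v_1$ and $f=\chi_{ke_1}/k$ gives
\[\hat\mu\left(\frac{\chi_{ke_1}}k\cdot\frac{\chi_{-ke_1}}k\right)\ge0.\]
Let $\overline\chi$ be the ergodic average of $\chi_{e_1}$ under $\sigma^{e_1}$. The two factors tend almost surely to $\overline\chi$ and $-\overline\chi$. Hence $\hat\mu(\overline\chi^{\,2})\le0$, and $\hat\mu(\chi_{e_1})=\hat\mu(\overline\chi)=0$.
\end{proof}

\subsection{Vanishing of the drift}\label{sec:drift}

\begin{notation}
For $k\ge1$ and $x\in X_G$, we set $\Delta_k(x)\coloneqq D_x(0,ke_1)+D_x(0,ke_2)$.
\end{notation}

\begin{proposition}\label{prop:drift}
For every measure of maximal entropy $\mu$, we have $\mu(\Delta_k)/k\to0$.
\end{proposition}

\begin{proof}
Let $x$ have law $\mu$. By subadditivity, $\E D_x(0,ke_1)/k$ has a limit $\ell$. By symmetry it suffices to prove that $\ell=0$.

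Define $z\in\hat X$ above $x$ by $z_0\coloneqq[\tilde x_0,\operatorname{dist}_{\mathcal U}(\tilde x_0,\cdot)]$. Then $z_0$ is a function of $x_0$, and $\chi_v(z)=D_x(0,v)$. Let $R_n\coloneqq\llbracket0,n^2-1\rrbracket\times\llbracket0,n-1\rrbracket$, and let $\hat\mu_n$ be the law of $\sigma^vz$ for an independent uniform $v\in R_n$. Any weak limit point $\hat\mu$ of these measures is invariant. Summing along horizontal lines,
\[\hat\mu_n(\chi_{e_1})=\frac1{n^3}\sum_{j=0}^{n-1}\E\big[D_x(0,n^2e_1+je_2)-D_x(0,je_2)\big]=\frac{\E D_x(0,n^2e_1)}{n^2}+O(1/n).\]
Hence $\hat\mu(\chi_{e_1})=\ell$.

By Lemma~\ref{lem:slope}, it remains to show that $H_{\hat\mu}(x_0\mid z_\Pi)\ge h$. We take $u=v_2$ and $t=e_1$. Let $A\subset\Pi$ be finite and nonempty, and let $\zeta$ be a continuous function of $z_A$ with finitely many values. Suppose that $v\in R_n$ and $v+A\subset R_n$. The set $R_n\cap(v+\Pi)$ is connected, and it contains $0$ and $v+A$. So $\zeta(\sigma^vz)$ is a function of $x_{v+\Pi}$, and
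\[H(x_v\mid\zeta(\sigma^vz))\ge H(x_v\mid x_{v+\Pi})=h.\]
The proportion of such sites $v$ in $R_n$ tends to one. Conditional entropy is a concave and continuous function of the joint law of two finite-valued variables, so $H_{\hat\mu}(x_0\mid\zeta)\ge h$. As $\hat G$ is totally disconnected, an increasing sequence of such functions $\zeta$ generates the $\sigma$-algebra of $z_\Pi$. The claim follows by martingale convergence.
\end{proof}

The last step is to pass from an average bound to a uniform one.

\begin{lemma}\label{lem:diameter}
Let $x\in X_G$, let $B$ be a box of side $n$, and let $k\ge1$ and $0<\eta<1$. If
\[\frac1{|B|}\sum_{v\in B}\Delta_k(\sigma^vx)\le\eta^2k,\]
then $D_x(v,v')\le5\eta(n+1)+6k$ for all $v,v'\in B$.
\end{lemma}

\begin{proof}
Call a horizontal or vertical line of $B$ \emph{light} when the sum of $\Delta_k(\sigma^vx)$ over its sites is at most $\eta k(n+1)$. In each of the two orientations, at most $\eta(n+1)$ lines are not light. On a light line, one of the $k$ residue classes of positions contributes at most $\eta(n+1)$ to the sum. Moving along this class shows that the line has $D_x$-diameter at most $\eta(n+1)+2k$.

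Each site of $B$ is within distance $\eta(n+1)$ of a light horizontal line, and there is a light vertical line. We get the bound by joining $v$ to $v'$ through three light lines.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm:flat}]
By \eqref{eq:word}, it is enough to prove both statements with $D_x(0,v)$ in place of $|c_G(v,x)|$.

\textbf{1.} By the pointwise ergodic theorem, the averages of $\Delta_k$ over $\llbracket-n,n\rrbracket^2$ converge almost surely to a function $\overline\Delta_k$ with mean $\mu(\Delta_k)$. By Proposition~\ref{prop:drift} and Fatou's lemma, $\liminf_k\overline\Delta_k/k=0$ almost surely. Thus, for almost every $x$ and every $\eta$, there is a $k$ for which Lemma~\ref{lem:diameter} applies to all large boxes $\llbracket-n,n\rrbracket^2$. This gives $D_x(0,v)=o(|v|_1)$.

\textbf{2.} Let $E_n\subset X_G$ contain one extension of each homomorphism $x:B_n\to G$ with $\max_{v\in B_n}D_x(0,v)\ge\epsilon n$. Since $|\Hom(B_n,G)|\ge e^{hn^2}$, it suffices to prove that $\limsup_nn^{-2}\log|E_n|<h$.

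Suppose the contrary, and let $\mu$ be a measure of maximal entropy provided by (F2). Fix $0<\eta<\min(1,\epsilon/5)$. By Proposition~\ref{prop:drift}, there is a $k$ with $\mu(\Delta_k)<\eta^2k$. The function $\Delta_k$ is continuous. So, for arbitrarily large $n$, some $x\in E_n$ satisfies the hypothesis of Lemma~\ref{lem:diameter} on $B_n$. Then $\epsilon n\le5\eta(n+1)+6k$, which is false for large $n$.
\end{proof}

\section{Open questions}\label{sec:questions}

Folding makes sense in every dimension $d$. However, the bound of Corollary~\ref{cor:information} then has order $n^{d-1}$, whereas folds along hyperplanes still produce information of order $n$. Our method therefore gives no result for $d>2$.

\begin{question}
Do Theorems~\ref{thm:structure} and~\ref{thm:flat} hold for homshifts of dimension $d>2$?
\end{question}

In dimension two, two features of the one-dimensional theory remain unsettled.

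\begin{question}
Does every two-dimensional homshift have finitely many ergodic measures of maximal entropy? Is the measure $\mu_0$ of Theorem~\ref{thm:structure} always Bernoulli for the even translations?
\end{question}

\end{document}
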